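\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bdim}{\operatorname{\mathbf{dim}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
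\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Flat linear degenerations of Dynkin type]{Flat linear degenerations of Dynkin type: singularities and irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear degenerations of flag varieties are fibers of a universal quiver Grassmannian. For every Dynkin quiver and all dimension vectors, we prove that the fibers of this family are semi-log canonical wherever the family is flat. This property characterizes Dynkin quivers. We also show that the number of tilting modules is the optimal bound for the number of irreducible components of expected dimension. A flat fiber reaching the bound exists precisely in type $A$, where the bound is the Catalan number.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n+1$ and let $f_1,\dots,f_{n-1}$ be endomorphisms of $V$. The tuples of subspaces $(V_1,\dots,V_n)$ with $\dim V_i=i$ and $f_iV_i\subset V_{i+1}$ form a projective scheme, which is the complete flag variety when all $f_i$ are invertible. Cerulli Irelli, Fang, Feigin, Fourier and Reineke determined the locus over which this family is flat. They proved \cite[Theorems A and B]{CFFFR1} that the flat fibers are reduced local complete intersections, that they are normal exactly when they are irreducible, and that the most degenerate one has $C_n=\frac1{n+1}\binom{2n}{n}$ irreducible components.

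These schemes are quiver Grassmannians for the equioriented quiver of type $A_n$. For any quiver $Q$ and dimension vectors $\bd=\be+\bff$, the schemes $\Gr_\be(M)$ of $\be$-dimensional subrepresentations of the $\bd$-dimensional representations $M$ are the fibers of a projective morphism $\pi$. Their expected dimension is the value $\langle\be,\bff\rangle$ of the Euler form. We address two questions in this generality: how singular can a flat fiber be, and how many components can it have?

Earlier work concentrates on the principal case, where $\be=\bdim P$ and $\bff=\bdim I$ for a projective $P$ and an injective $I$. For Dynkin quivers, the fiber over $P\oplus I$ is a normal local complete intersection \cite{CFR1}. The description of the flat locus and the Catalan count were extended to partial flags in \cite{CFFFR2}. Fedotov and Feigin \cite{FF} formulated conjectures for other Dynkin quivers and counted components in examples. The flat irreducible locus of the principal family was determined in \cite{CFR2} for $P$ and $I$ of full support.

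Our results put no restriction on the orientation or on the dimension vectors. Recall that a reduced Gorenstein scheme is \emph{semi-log canonical} if it has at worst nodes in codimension one and its normalization, together with the conductor divisor, is a log canonical pair. These are the singularities permitted on stable varieties in moduli theory.

\begin{thma}
Let $Q$ be a Dynkin quiver and let $N\in\Gr_\be(M)$ be a point at which $\pi$ is flat.
\begin{itemize}
\item[a)] Near $N$, the scheme $\Gr_\be(M)$ is a reduced local complete intersection with semi-log canonical singularities, and every union of its irreducible components is Du Bois and seminormal.
\item[b)] The following are equivalent: $N$ lies on only one irreducible component; $\Gr_\be(M)$ is normal at $N$; $\Gr_\be(M)$ has rational singularities at $N$.
\end{itemize}
Part {\rm a)} fails for every connected acyclic quiver which is not Dynkin.
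\end{thma}

To our knowledge, semi-log canonicity is new even for the degenerations of the complete flag variety. The statement is local, so it also applies to the flat points of fibers having components of larger dimension.

Let $t(Q)$ be the number of basic tilting representations of $Q$, up to isomorphism. It is independent of the orientation, and its values are as follows (see \cite{ONFR}):
\[
\begin{array}{c|ccccc}
Q&A_n&D_n&E_6&E_7&E_8\\\hline
t(Q)&C_n&\frac{3n-4}{2n-2}\binom{2n-2}{n}&418&2431&17342
\end{array}
\]
To a tilting representation $T$ we attach the open set
\[
\Omega_T=\{N\in\Gr_\be(M)\ :\ \Ext^1(N,T)=0=\Ext^1(T,M/N)\}.
\]
The second theorem holds for all fibers, flat or not.

\begin{thmb}
Let $Q$ be a Dynkin quiver.
\begin{itemize}
\item[a)] The irreducible components of $\Gr_\be(M)$ of dimension $\langle\be,\bff\rangle$ are exactly the closures of the non-empty sets $\Omega_T$. In particular, there are at most $t(Q)$ of them.
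\item[b)] For every $Q$ there are $M$ and $\be$ with exactly $t(Q)$ such components.
\end{itemize}
\end{thmb}

The general point of each of these components is given by an explicit recursion, see \eqref{recursion}. The third theorem decides when the bound is reached by a flat fiber.

\begin{thmc}
A connected Dynkin quiver $Q$ admits a flat fiber with $t(Q)$ irreducible components if and only if $Q$ is of type $A$, with any orientation.
\end{thmc}

Thus the Catalan count of \cite{CFFFR1} is extremal: no flat quiver Grassmannian of type $A_n$ has more than $C_n$ components. We do not determine the largest number of components of a flat fiber in types $D$ and $E$, nor whether the individual components of a flat fiber are normal. We also do not describe the flat locus by rank conditions for general dimension vectors; the proofs do not need such a description.

Theorem A is proved with Musta\c{t}\u{a}'s jet scheme criteria \cite{Mu1,Mu2}, which were applied to quiver moment maps in \cite{Bu}. Splitting off one indecomposable summand of $N$ presents the fiber locally as a linear cone over a smaller scheme of the same kind. Away from the vertex of the cone, the subrepresentation is less degenerate than $N$, and this permits a double induction. Splittings with a vanishing extension group are also the basis of the cell decompositions in \cite{CEFR}. For components of quiver Grassmannians over more general algebras, see \cite{Hu}.

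Section \ref{setup} fixes the notation. Section \ref{methods} collects facts on representations and jets, and estimates the jet schemes of a linear cone. Theorem A is proved in Section \ref{sing}, and Theorems B and C in Section \ref{comp}.

\section{Setup}\label{setup}

Schemes are of finite type over $\C$. Unless stated otherwise, $Q$ is a connected Dynkin quiver with vertex set $Q_0$ and path algebra $A$. We write
\[
[X,Y]=\dim\Hom(X,Y),\qquad [X,Y]^1=\dim\Ext^1(X,Y).
\]
The Euler form is $\langle\be,\bff\rangle=\sum_ie_if_i-\sum_{a:i\to j}e_if_j$. Inside it, a representation stands for its dimension vector, so that $\langle X,Y\rangle=[X,Y]-[X,Y]^1$.

The group $G_\bd=\prod_i{\rm GL}_{d_i}$ acts by base change on $R_\bd=\bigoplus_{a:i\to j}\Hom(\C^{d_i},\C^{d_j})$. For $\bd=\be+\bff$, let
\[
\mathcal Y\subset R_\bd\times\prod_i\Gr_{e_i}(\C^{d_i})
\]
be the variety of pairs $(M,N)$ with $N$ a subrepresentation of $M$. It is a vector bundle over the product of Grassmannians, of total dimension $\dim R_\bd+\langle\be,\bff\rangle$. We define $\Gr_\be(M)$ as the scheme-theoretic fiber of the projection $\pi:\mathcal Y\to R_\bd$.

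Every component of $\Gr_\be(M)$ has dimension at least $\langle\be,\bff\rangle$. Since $\mathcal Y$ and $R_\bd$ are smooth, $\pi$ is flat at $(M,N)$ if and only if $\dim_N\Gr_\be(M)=\langle\be,\bff\rangle$; see \cite[Theorem 23.1]{Mat}. A \emph{flat fiber} is a non-empty fiber of dimension $\langle\be,\bff\rangle$.

We use two facts from \cite[Section 2]{CFR1}. The tangent space of $\Gr_\be(M)$ at $N$ is $\Hom(N,M/N)$. The subrepresentations isomorphic to a given $N\subset M$ form an irreducible locally closed set $\cS_{[N]}$ of dimension $[N,M]-[N,N]$. There are finitely many such strata.

Finally, let $H(\be,M)$ be the scheme of pairs
\[
(N,\iota)\in R_\be\times\bigoplus_i\Hom(\C^{e_i},M_i)
\quad\text{with}\quad M_a\iota_i=\iota_jN_a\ \text{ for all }a:i\to j .
\]
Counting variables and equations gives it the expected dimension
\[
\dim R_\be+\langle\be,M\rangle=\langle\be,\bff\rangle+\dim G_\be .
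\]
Where all $\iota_i$ are injective, the equations determine $N_a$ and say that $M_a\iota_i$ vanishes in the cokernel of $\iota_j$. This open subscheme is therefore a principal $G_\be$-bundle over $\Gr_\be(M)$, as in \cite[Section 2.3]{CFR1}.

\section{Methods from representation theory and from the theory of jets}\label{methods}

\subsection{Quiver representations}

A reference for this subsection and the next is \cite{ASS}. The algebra $A$ is hereditary, so $\Ext^1$ is right exact in both arguments, and a non-projective indecomposable has no non-zero map to a projective. There are finitely many indecomposables, each with endomorphism ring $\C$. We fix a total order on them such that
\begin{equation}\label{order}
\Hom(X,Y)\ne0\ \Rightarrow\ X\preceq Y,\qquad \Ext^1(X,Y)\neq0\ \Rightarrow\ Y\prec X.
\end{equation}
The multiplicity of an indecomposable $X$ as a summand of $N$ is denoted by $m_X(N)$.

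For a non-projective indecomposable $X$ and any $L$, the Auslander--Reiten formulas give
\begin{equation}\label{AR}
[X,L]^1=[L,\tau X],\qquad [L,\tau X]^1=[X,L].
\end{equation}
For an almost split sequence $0\to L\to E_L\to\tau^{-1}L\to0$ and any $M$, one has
\begin{equation}\label{mesh}
m_L(M)=[L,M]-[E_L,M]+[\tau^{-1}L,M].
\end{equation}
In type $A$, every $E_L$ has at most two indecomposable summands. In types $D$ and $E$, let $P_c$ be the indecomposable projective at the branch vertex. Its $\tau$-orbit has $h/2\geq3$ members, where $h$ is the Coxeter number. So $L=\tau^{-1}P_c$ is neither projective nor injective, and $E_L$ has three indecomposable summands, all non-projective.

\subsection{Tilting representations}

By a tilting representation we mean a direct sum $T$ of $|Q_0|$ pairwise non-isomorphic indecomposables with $\Ext^1(T,T)=0$. Put
\[
\cX_T=\{N:\Ext^1(N,T)=0\},\qquad \cG_T=\{C:\Ext^1(T,C)=0\}.
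\]
We need the following facts \cite[Chapter VI]{ASS}.
\begin{itemize}
\item[(T1)] The dimension vectors of the indecomposable summands of $T$ form a basis of $\mathbb Z^{Q_0}$.
\item[(T2)] The class $\cG_T$ consists of the quotients of powers of $T$. Dually, $\cX_T$ consists of the subrepresentations of powers of $T$. Each class determines $T$.
\item[(T3)] A class of representations which is closed under quotients and extensions and contains all injectives equals $\cG_T$ for some $T$.
\end{itemize}
By (T2), $\Ext^1(N,C)=0$ for $N\in\cX_T$ and $C\in\cG_T$. By (T3), for every $N$ the class
\[
N^\perp=\{C:\Ext^1(N,C)=0\}
\]
is of the form $\cG_T$, and then $N\in\cX_T$.

\subsection{Jet schemes and local properties}

The jet scheme $J_m(Z)$ parametrizes the $\C[t]/(t^{m+1})$-points of $Z$. We say that $Z$ has \emph{expected dimension} $k$ if it is presented locally as the zero scheme of $c$ functions on a smooth variety of dimension $k+c$. Every component of $J_m(Z)$ then has dimension at least $(m+1)k$.

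\begin{definition}
For $Z$ of expected dimension $k$ and $z\in Z$, we consider these conditions:
\begin{itemize}
\item[\rm(F)] $\dim_zZ=k$;
\item[\rm(I)] $z$ lies on only one irreducible component of $Z$;
\item[\rm(L)] for some open $U\ni z$, one has $\dim J_m(U)=(m+1)k$ for all $m\ge0$;
\item[\rm(R)] for some open $U\ni z$, the scheme $J_m(U)$ is irreducible of dimension $(m+1)k$ for all $m\geq0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{criteria}
If {\rm(L)} holds at $z$, then near $z$ the scheme $Z$ is a reduced semi-log canonical local complete intersection, and every union of its components is Du Bois and seminormal. If {\rm(R)} holds at $z$, then $Z$ is normal and has rational singularities at $z$.
\end{theorem}

\begin{proof}
This combines known results; compare also \cite{dFD}. Shrink $Z$ so that it is cut out by $c$ functions on a smooth variety $W$ of dimension $k+c$, and so that (L) holds with $U=Z$. The case $m=0$ shows that $Z$ is a complete intersection. The case $m=1$ shows that it is generically smooth, and hence reduced.

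By \cite{Mu2}, the pair $(W,cZ)$ is log canonical if and only if $\dim J_m(Z)\le(m+1)(\dim W-c)$ for all $m$. This holds here. Let $D_1,\dots,D_c$ be the divisors of general linear combinations of the equations, so that $Z=D_1\cap\dots\cap D_c$. Bertini's theorem on a log resolution shows that $(W,\sum D_i)$ is log canonical. Adjunction \cite[Chapters 4 and 5]{Ko} says that if $(W',D+\Delta)$ is semi-log canonical, with $W'$ Gorenstein and $D,\Delta$ effective Cartier divisors, then so is $(D,\Delta|_D)$. Applying it $c$ times shows that $Z$ is semi-log canonical.

The $D_i$ meet transversally at the generic points of $Z$, so the components of $Z$ are log canonical centers of $(W,\sum D_i)$. A union of log canonical centers of a log canonical pair is Du Bois \cite[Theorem 1.4]{KK}, hence seminormal. Finally, a local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible \cite{Mu1}.
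\end{proof}

\begin{lemma}\label{smooth}
Let $g:Z'\to Z$ be smooth of relative dimension $r$, with all non-empty fibers irreducible, where $Z$ and $Z'$ have expected dimensions $k$ and $k+r$. Each of {\rm(F), (I), (L), (R)} holds at $z'$ if and only if it holds at $g(z')$.
\end{lemma}

\begin{proof}
For $U'\subset Z'$ open, $U=g(U')$ is open, and $J_m(U')\to J_m(U)$ is smooth and surjective of relative dimension $(m+1)r$. Its fibers are iterated affine bundles over the fibers of $U'\to U$, so they are irreducible. An open surjection with irreducible fibers induces a bijection of irreducible components by taking preimages. All claims follow.
\end{proof}

\subsection{Dimension estimates for linear cones}

Let $B$ have expected dimension $k$, let $V$ and $E$ be vector spaces of dimensions $v$ and $c$, and let $\Phi:B\to\Hom(V,E)$ be a morphism. The scheme
\[
Z=\{(b,w)\in B\times V:\Phi(b)w=0\}
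\]
has expected dimension $k+v-c$. Fix $b_0\in B$ and put $K=\ker\Phi(b_0)$.

\begin{proposition}\label{cone}
Suppose that $Z$ satisfies {\rm(F)} at $(b_0,0)$.
\begin{enumerate}
\item One has $v\ge c$, and $B$ satisfies {\rm(F)} at $b_0$. Moreover, $Z$ satisfies {\rm(F)} at $(b_0,w)$ for all $w\in K$. If {\rm(I)} holds at $(b_0,0)$, then it holds at all these points.
\item If $B$ satisfies {\rm(L)} at $b_0$ and $Z$ satisfies {\rm(L)} at $(b_0,w)$ for all $w\in K\setminus0$, then $Z$ satisfies {\rm(L)} at $(b_0,0)$.
\item Assume the hypotheses of {\rm(2)}, and that {\rm(I)} holds at $(b_0,0)$. If $v=c$, then $Z\to B$ is an isomorphism over a neighborhood of $b_0$. If $v>c$ and $Z$ satisfies {\rm(R)} at $(b_0,w)$ for all $w\in K\setminus 0$, then it satisfies {\rm(R)} at $(b_0,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Krull's theorem gives $k+v-c=\dim_{(b_0,0)}Z\ge\dim_{b_0}B+v-c$, so $\dim_{b_0}B=k$. As $Z$ contains $B\times0$, we get $v\ge c$. The components of $Z$ are stable under scaling in $V$, so every component through $(b_0,w)$ passes through $(b_0,0)$. This proves the remaining claims.

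(2) Put $Z^\times=Z\setminus(B\times0)$. The locus in $Z^\times$ where (L) fails is closed and stable under scaling. Since $\mathbb P(V)$ is proper, its image in $B$ is closed, and this image misses $b_0$. After shrinking $B$ we thus have, for all $m$,
\[
\dim J_m(B)=(m+1)k,\qquad \dim J_m(Z^\times)\le(m+1)(k+v-c).
\]
For $0\le j\le m+1$, let $J_m^j\subset J_m(Z)$ consist of the jets $(b(t),w(t))$ for which $w(t)$ has order $j$; here $j=m+1$ means $w(t)=0$. We claim that
\begin{equation}\label{estimate}
\dim J_m^j\le(m+1)(k+v-c)-j(v-c).
\end{equation}
This is clear for $J^0_m=J_m(Z^\times)$ and for $J_m^{m+1}=J_m(B)$. For $1\le j\le m$, consider
\[
\Sigma=\{(b(t),u(t))\in J_m(B)\times J_m(V\setminus0)\ :\ \Phi(b(t))u(t)\equiv0 \bmod t^{m+1-j}\}.
\]
Inside $\Sigma$, the scheme $J_m(Z^\times)$ is cut out by $jc$ equations. Each component of $\Sigma$ is stable under the substitutions $t\mapsto\lambda t$ with $\lambda\in\C^*$. Letting $\lambda\to0$, we see that it contains a constant jet $(b(0),u(0))$. This jet lies in $J_m(Z^\times)$ because $m+1-j\geq1$. So every component of $\Sigma$ meets $J_m(Z^\times)$, and Krull's theorem yields
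\[
\dim\Sigma\le(m+1)(k+v-c)+jc.
\]
The map $(b,u)\mapsto(b,t^ju)$ sends $\Sigma$ onto $J_m^j$ with fibers of dimension $jv$. This proves \eqref{estimate}, and (L) follows from $v\geq c$.

(3) The image in $B$ of a component of $Z$ is its intersection with $B\times 0$, hence closed. So we may shrink $B$ until $Z$ is irreducible. If $v=c$, then $Z=B\times0$ as sets, by dimension. Thus $\Phi$ is everywhere invertible, and the equality holds for schemes.

Let $v>c$. As in (2), we shrink $B$ so that (R) holds at every point of $Z^\times$. Since $Z^\times$ is irreducible, $J_m(Z^\times)$ is covered by irreducible open sets $J_m(U)$ any two of which meet. It is therefore irreducible. By \eqref{estimate}, its complement in $J_m(Z)$ has dimension less than $(m+1)(k+v-c)$, and so contains no component of $J_m(Z)$. Hence $J_m(Z)$ is irreducible.
\end{proof}

\section{Geometry of the fibers -- singularities}\label{sing}

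\subsection{Proof of Theorem A for Dynkin quivers}

We prove a statement on all of $H(\be,M)$, with no injectivity assumption on $\iota$.

\begin{theorem}\label{main}
If $H(\be,M)$ satisfies {\rm(F)} at $x=(N,\iota)$, then it satisfies {\rm(L)} at $x$. If it satisfies {\rm(F)} and {\rm(I)} at $x$, then it satisfies {\rm(R)} at $x$.
\end{theorem}

\begin{proof}
We fix $M$ and argue by induction on $\sum_i e_i$ and, for fixed $\be$, on $[N,N]$. For $\be=0$ the scheme is a point. Let $\be\neq0$, write $H=H(\be,M)$, and let $X$ be the largest indecomposable summand of $N$ for the order \eqref{order}. Then $\Ext^1(N,X)=0$. After a change of basis, $N=N'\oplus X$ in block diagonal form. Put $\be'=\bdim N'$.

\smallskip
\emph{Step 1: restriction to extensions of $X$.} Let $\Xi=\bigoplus_{a:i\to j}\Hom(X_i,\C^{e'_j})$. For $L\in R_{\be'}$ and $\xi\in\Xi$, define $N(L,\xi)\in R_\be$ by
\[
N(L,\xi)_a=\begin{pmatrix}L_a&\xi_a\\0&X_a\end{pmatrix}.
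\]
These points form an affine subspace $S\subset R_\be$ containing $N=N(N',0)$. Consider the action map $\sigma:G_\be\times S\to R_\be$. The normal space to the orbit of $N$ is
\[
\Ext^1(N,N)=\Ext^1(N',N')\oplus\Ext^1(X,N'),
\]
and the tangent space $R_{\be'}\oplus\Xi$ of $S$ maps onto it. So $\sigma$ is smooth at $(1,N)$.

The smooth locus of $\sigma$ is $G_\be\times S^\circ$ for an open $S^\circ\subset S$. It is stable under $\xi\mapsto\lambda\xi$ for $\lambda\in\C^*$, because this scaling is induced by $G_\be$. Hence $S^\circ$ contains $N(N',\xi)$ for every $\xi$. The fiber of $\sigma$ over $N_1$ consists of those $g$ for which ${\rm pr}_X\circ g^{-1}:N_1\to X$ is a homomorphism. This is a linear condition on $g^{-1}$, so the non-empty fibers are irreducible.

Let $H_S$ and $H_{S^\circ}$ be the scheme-theoretic preimages of $S$ and $S^\circ$ in $H$. They have expected dimension $\dim S+\langle\be,M\rangle$. The action map $G_\be\times H_{S^\circ}\to H$ is a base change of $\sigma|_{G_\be\times S^\circ}$. By Lemma \ref{smooth}, at a point of $H_{S^\circ}$ each of our four conditions holds for $H$ if and only if it holds for $H_S$.

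\smallskip
\emph{Step 2: $H_S$ is a linear cone.} Write $\iota=(\iota',\varphi)$ according to the blocks, and put $B=H(\be',M)$. The equations of $H_S$ say that $b=(L,\iota')$ lies in $B$ and that
\[
\Psi(b)(\xi,\varphi):=(M_a\varphi_i-\varphi_jX_a-\iota'_j\xi_a)_{a:i\to j}=0 .
\]
Here $\Psi(b)$ is a linear map from $W=\Xi\oplus\bigoplus_i\Hom(X_i,M_i)$ to $E=\bigoplus_{a:i\to j}\Hom(X_i,M_j)$. The expected dimension of $H_S$ is that of $B$ plus $\dim W-\dim E$. Our point is $x=(b_0,(0,\varphi_0))$, with $b_0=(N',\iota'_0)$ and $\varphi_0\in\Hom(X,M)$.

We now remove the solutions which correspond to split extensions. For $u\in\bigoplus_i\Hom(X_i,\C^{e_i'})$, put
\[
d_Lu=(L_au_i-u_jX_a)_{a:i\to j}\in\Xi .
\]
The map $d_L$ has kernel $\Hom(X,L)$ and cokernel $\Ext^1(X,L)$. Choose a complement $D$ of $\ker d_{N'}$, put $W_0=D\oplus\Hom(X,M)$, and define
\[
\kappa(b):W_0\to W,\qquad (u,\psi)\mapsto(d_Lu,\ \iota'u+\psi).
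\]
We have $\Psi(b)\kappa(b)(u,\psi)=\big((M_a\iota'_i-\iota'_jL_a)u_i\big)_{a}$, which vanishes on the scheme $B$. The map $\kappa(b_0)$ is injective. Its image contains every $(\xi,\varphi)\in\ker\Psi(b_0)$ for which $\xi$ has trivial class in $\Ext^1(X,N')$. Indeed, if $\xi=d_{N'}u$ with $u\in D$, then $\varphi-\iota'_0u$ is a homomorphism.

Choose a complement $V$ of $\im\kappa(b_0)$ in $W$. Over a neighborhood $B^\circ$ of $b_0$, the map $(w,w_0)\mapsto w+\kappa(b)w_0$ is an isomorphism $V\oplus W_0\to W$. It identifies the part of $H_S$ over $B^\circ$ with $Z\times W_0$, where
\[
Z=\{(b,w)\in B^\circ\times V:\Psi(b)w=0\}.
\]
The point $x$ lies over $(b_0,0)\in Z$. Put $K=V\cap\ker\Psi(b_0)$. For $w=(\xi,\varphi)\in K\setminus0$, the point
\[
x_w=\big(N_w,(\iota_0',\varphi)\big)\in H,\qquad N_w=N(N',\xi),
\]
lies over $(b_0,w)$. By Step 1 and Lemma \ref{smooth}, our four conditions for $H$ at $x$ and $x_w$ are equivalent to the same conditions for $Z$ at $(b_0,0)$ and $(b_0,w)$, respectively.

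By the choice of $V$, the extension $0\to N'\to N_w\to X\to0$ does not split. So $N$ is a proper degeneration of $N_w$, and
\begin{equation}\label{drop}
[N_w,N_w]<[N,N].
\end{equation}

\smallskip
\emph{Step 3: the induction.} Suppose that (F) holds at $x$. By Proposition \ref{cone}(1), it holds for $B$ at $b_0$ and for $H$ at every $x_w$. The induction hypothesis applies to $b_0$ because $\be'$ is smaller than $\be$, and to $x_w$ by \eqref{drop}. Thus (L) holds at these points, and Proposition \ref{cone}(2) gives (L) at $x$.

Suppose that (I) also holds at $x$. If $\dim V=\dim E$, then $Z\simeq B$ near $b_0$ by Proposition \ref{cone}(3), and (R) holds there by induction. If $\dim V>\dim E$, then every $x_w$ satisfies (F) and (I), hence (R) by induction. Proposition \ref{cone}(3) gives (R) at $x$.
\end{proof}

An open subscheme of $H(\be,M)$ is a principal $G_\be$-bundle over $\Gr_\be(M)$. By Lemma \ref{smooth}, Theorem \ref{main} therefore holds for $\Gr_\be(M)$ too, where (F) means that $\pi$ is flat at the given point. Theorem \ref{criteria} now gives Theorem A\,a), and shows that (I) implies rational singularities. Rational singularities are normal, and normality implies (I). This proves b).

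\begin{remark}
The proof works for any acyclic quiver at points where $N$ is preprojective. The preprojective indecomposables admit an order as in \eqref{order}, and $N'$ and $N_w$ are again preprojective.
\end{remark}

\subsection{Other quivers}

The next statement completes the proof of Theorem A. For the Kronecker quiver the example appears in \cite[Section 2]{CFR1}.

\begin{proposition}
Every connected acyclic quiver which is not Dynkin has a non-reduced flat fiber.
\end{proposition}

\begin{proof}
Such a quiver has a full subquiver which is Euclidean or consists of two vertices and $r\geq2$ parallel arrows. Extending representations by zero, we reduce to these two cases.

For $r$ parallel arrows take $\be=(1,r-1)$ and $\bff=(1,1)$, so that $\langle\be,\bff\rangle=0$. The fibers are the subschemes of $\mathbb P^1\times\mathbb P^{r-1}$ cut out by $r$ arbitrary bilinear forms. The forms $x_0y_k+x_1y_{k-1}$, for $1\le k\le r$ and with $y_0=0$, define $\operatorname{Spec}\C[x_0]/(x_0^r)$.

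For a Euclidean quiver, let $L$ be simple regular in a homogeneous tube, let $M$ be its non-split self-extension, and take $\be=\bff=\bdim L$. Again $\langle\be,\bff\rangle=0$. A subrepresentation of $M$ of dimension vector $\be$ has defect zero and no preinjective summand. So it is regular, and therefore equals $L$. Thus the fiber has one point, with tangent space $\Hom(L,L)\neq0$.
\end{proof}

\section{Geometry of the fibers -- irreducible components}\label{comp}

Given $M$ and $\be$, we put
\[
\delta(X)=[X,M]-\langle X,\bff\rangle=[X,M]^1+\langle X,\be\rangle .
\]
Let $N\in\Gr_\be(M)$. From $[X,M]\le[X,N]+[X,M/N]$ we obtain
\begin{equation}\label{ineq}
\Ext^1(X,M/N)=0\quad\Longrightarrow\quad\delta(X)\le[X,N].
\end{equation}
The dimension formula for the strata becomes
\begin{equation}\label{excess}
\dim\cS_{[N]}-\langle\be,\bff\rangle=\sum_{X}m_X(N)\big(\delta(X)-[X,N]\big),
\end{equation}
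where $X$ runs over the indecomposables. The projective $X$ contribute zero.

\subsection{Components and tilting representations}

The sets $\Omega_T=\{N: N\in\cX_T,\ M/N\in\cG_T\}$ are open by semicontinuity.

\begin{proposition}\label{irr}
If $\Omega_T$ is non-empty, it is smooth and irreducible of dimension $\langle\be,\bff\rangle$. Its general point $N$ has $m_X(N)=0$ for $X\notin\cX_T$, and
\begin{equation}\label{recursion}
m_X(N)=\max\Big(0,\ \delta(X)-\sum_{Y\succ X}m_Y(N)\,[X,Y]\Big)\qquad\text{for }X\in\cX_T.
\end{equation}
Moreover, $\delta(X)=[X,N]$ for every summand $X$ of this $N$.
\end{proposition}

\begin{proof}
At each point $N\in\Omega_T$ we have $\Ext^1(N,M/N)=0$, so the tangent space has dimension $\langle\be,\bff\rangle$. Hence $\Omega_T$ is smooth of this dimension.

The closure of a component of $\Omega_T$ is a component of $\Gr_\be(M)$. So it equals $\overline{\cS_{[N]}}$ for some $N\in\Omega_T$, and the left side of \eqref{excess} vanishes for this $N$. By \eqref{ineq}, $\delta(X)\le[X,N]$ for all $X\in\cX_T$, in particular for the summands of $N$. Then \eqref{excess} forces equality for these summands. By \eqref{order},
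\[
[X,N]=m_X(N)+\sum_{Y\succ X}m_Y(N)[X,Y].
\]
For $X\in\cX_T$, this number is at least $\delta(X)$, with equality if $m_X(N)>0$. This proves \eqref{recursion}. The recursion determines $N$ up to isomorphism, by descending induction along $\prec$. Therefore $\Omega_T$ has only one component.
\end{proof}

\begin{proof}[Proof of Theorem B\,{\rm a)}]
By Proposition \ref{irr}, the closure of a non-empty $\Omega_T$ is a component of dimension $\langle\be,\bff\rangle$. Conversely, let $N$ be a general point of a component of this dimension. Then $\pi$ is flat at $N$, so the fiber is reduced near $N$ by Theorem A, and we may take $N$ to be a smooth point. The tangent space formula gives $\Ext^1(N,M/N)=0$. Choose $T$ with $\cG_T=N^\perp$. Then $N\in\Omega_T$, so the component is the closure of $\Omega_T$.
\end{proof}

\subsection{Optimality of the bound}

\begin{lemma}\label{disjoint}
If $\delta(X)>0$ for every non-projective indecomposable $X$, then the sets $\Omega_T$ are pairwise disjoint.
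\end{lemma}

\begin{proof}
Let $T\not\simeq T'$. By (T2) we may assume that $\cX_{T'}\not\subset\cX_T$. Choose $X\in\cX_{T'}\setminus\cX_T$ of minimal dimension. It is indecomposable and non-projective, and its proper subrepresentations lie in $\cX_T$.

Suppose that $N\in\Omega_T\cap\Omega_{T'}$. A non-zero map $X\to N$ would have kernel and image in $\cX_T$, forcing $X\in\cX_T$. So $[X,N]=0$. Since $X\in\cX_{T'}$ and $M/N\in\cG_{T'}$, the implication \eqref{ineq} gives $\delta(X)\le0$, a contradiction.
\end{proof}

\begin{lemma}\label{exist}
Let $M'$ be a representation and let $\be_0\in\mathbb Z^{Q_0}$. There are a projective $P$ and an injective $I$ such that, for
\[
M=M'\oplus P\oplus I,\qquad \be=\be_0+\bdim P,
\]
all sets $\Omega_T$ are non-empty. For every non-projective indecomposable $X$ one has
\begin{equation}\label{deltaprime}
\delta(X)=[X,M']^1+\langle X,\be_0\rangle .
\end{equation}
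\end{lemma}

\begin{proof}
Choose a surjection $F\to M'$ with $F$ projective. By (T1), for each $T$ there are direct sums $V_T$ and $W_T$ of summands of $T$ with
\[
\bdim W_T-\bdim V_T=\be_0-\bdim F.
\]
As there are finitely many $T$, some projective $P$ maps onto every $V_T$. The kernel $K_T$ of $P\to V_T$ is projective. Thus $N_T=F\oplus K_T\oplus W_T$ lies in $\cX_T$ and has dimension vector $\be$. Choose an injective $I$ into which every $N_T$ embeds.

The maps $F\to M'$, $K_T\to P$ and $N_T\to I$ together define an embedding $N_T\to M$. The map $\Ext^1(T,F)\to\Ext^1(T,M')$ is surjective by right exactness. The map $\Ext^1(T,K_T)\to\Ext^1(T,P)$ is surjective because $\Ext^1(T,V_T)=0$. Hence $\Ext^1(T,N_T)\to\Ext^1(T,M)$ is surjective, and its cokernel $\Ext^1(T,M/N_T)$ vanishes. So $N_T\in\Omega_T$.

Formula \eqref{deltaprime} follows from $[X,I]^1=0$ and $[X,P]^1+\langle X,P\rangle=[X,P]=0$.
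\end{proof}

\begin{proof}[Proof of Theorem B\,{\rm b)}]
Let $A^*$ be the direct sum of all indecomposable injectives. Apply Lemma \ref{exist} with $M'=0$ and $\be_0=\bdim A^*$. Then $\delta(X)=\dim X>0$ for every non-projective indecomposable $X$. By Lemma \ref{disjoint}, the $t(Q)$ non-empty open sets $\Omega_T$ are pairwise disjoint, so their closures are distinct components.
\end{proof}

\subsection{Flat fibers with the maximal number of components}

We need one lower bound for the dimension of a fiber.

\begin{lemma}\label{lower}
Let $\be=\bdim P$ and $\bff=\bdim I$, with $P$ projective and $I$ injective. Let $X$ be a non-projective indecomposable quotient of $P$ such that $\tau X$ embeds into $I$. Then
\[
\dim\Gr_\be(M)\ge\langle\be,\bff\rangle+\delta(X)-1.
\]
\end{lemma}

\begin{proof}
Put $N=X\oplus\ker(P\to X)$; we do not assume that $N$ embeds into $M$. The second summand is projective, so
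\[
[N,M]-[N,N]=\langle\be,\bff\rangle+\delta(X)-1 .
\]
Let $U\subset\Hom(N,M)$ be a dense open set on which $\bw=\bdim\ker\iota$ is constant, and put
\[
\Gamma=\{(\iota,N_1)\in U\times\Gr_\be(M):\im\iota\subset N_1\}.
\]
The fiber of $\Gamma$ over $\iota$ is $\Gr_\bw(M/\im\iota)$, where $\bdim(M/\im\iota)=\bw+\bff$. It is non-empty. Indeed, for any $W$ of dimension vector $\bw$ we have $\Ext^1(W,I)=0$. So the universal family for $(\bw,\bff)$ is flat at $W\subset W\oplus I$, hence dominant, and it is surjective because it is proper. Consequently
\[
\dim\Gamma\ge[N,M]+\langle\bw,\bff\rangle .
\]

Now let $(\iota,N_1)\in\Gamma$ and $Y=\im\iota$. As $Y$ is a quotient of $N$, we have $[N,Y]^1\le[N,N]^1$. By \eqref{AR},
\[
[N,N_1/Y]^1=[N_1/Y,\tau X]\le[N_1/Y,I]=\langle\bw,\bff\rangle .
\]
Thus $[N,N_1]^1\le[N,N]^1+\langle\bw,\bff\rangle$. Adding $\langle\be,\be\rangle$ gives $[N,N_1]\le[N,N]+\langle\bw,\bff\rangle$, which bounds the dimension of every fiber of $\Gamma\to\Gr_\be(M)$. Hence $\dim\Gr_\be(M)\ge[N,M]-[N,N]$.
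\end{proof}

\begin{proposition}\label{extremal}
If $\Gr_\be(M)$ is a flat fiber with $t(Q)$ components, then $\delta(X)=1$ for every non-projective indecomposable $X$.
\end{proposition}

\begin{proof}
By Theorem B\,a), all $\Omega_T$ are non-empty and have distinct closures. Being open and irreducible, they are pairwise disjoint. The cases $T=A$ and $T=A^*$ show that $\be=\bdim P$ and $\bff=\bdim I$ for a projective $P$ and an injective $I$.

Choose $T$ with $\cG_T=X^\perp$, and let $N$ be a general point of $\Omega_T$. If $N^\perp=\cG_{T'}$, then $N\in\Omega_{T'}$, so $T'\simeq T$. Therefore
\[
N^\perp=X^\perp .
\]
We use \eqref{AR} repeatedly. Since $\tau X\notin X^\perp=N^\perp$, there is a non-zero map from $X$ to an indecomposable summand $Y$ of $N$, and $Y$ is not projective. Since $\tau Y\notin N^\perp=X^\perp$, there is also a non-zero map $Y\to X$. By \eqref{order}, $Y\simeq X$. So $X$ is a summand of $N$, and Proposition \ref{irr} gives $\delta(X)=[X,N]\ge1$.

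Let $S_i$ be a simple quotient of $X$. By \eqref{order}, $S_i\in X^\perp=N^\perp$, whence
\[
[P,S_i]=\langle\be,S_i\rangle=[N,S_i]\ge[X,S_i].
\]
So the projective cover of $X$ is a summand of $P$, and $X$ is a quotient of $P$.

The same argument applies to $\Gr_\bff(M^*)\simeq\Gr_\be(M)$ for the opposite quiver. It shows that the non-projective indecomposable $(\tau X)^*$ is a quotient of $I^*$, that is, $\tau X$ embeds into $I$. Lemma \ref{lower} and flatness now give $\delta(X)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $Q$ be of type $D$ or $E$, and suppose that $\Gr_\be(M)$ is a flat fiber with $t(Q)$ components. Take $L=\tau^{-1}P_c$ as in Section \ref{methods}. By \eqref{mesh}, additivity of the Euler form and Proposition \ref{extremal},
\[
m_L(M)=\delta(L)-\delta(E_L)+\delta(\tau^{-1}L)=1-3+1<0,
\]
which is absurd.

Let $Q$ be of type $A$. The matrix $([X,L])_{X,L}$, indexed by the indecomposables, is unitriangular. So there are integers $c_L$ with $\sum_Lc_L[X,L]=1$ for every indecomposable $X$. For non-injective $L$, formula \eqref{mesh} shows that $c_L$ is $2$ minus the number of indecomposable summands of $E_L$. Hence $c_L\ge0$ for these $L$. Put
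\[
M'=\bigoplus_{L\text{ non-injective}}L^{c_L},\qquad \be_0=\sum_{L}c_L\bdim L,
\]
and take $M$ and $\be$ from Lemma \ref{exist}. As $[X,L]^1=0$ for injective $L$, formula \eqref{deltaprime} gives
\[
\delta(X)=\sum_Lc_L\big([X,L]^1+\langle X,L\rangle\big)=\sum_Lc_L[X,L]=1
\]
for every non-projective indecomposable $X$. Then no term of \eqref{excess} is positive, for any $N$, so $\Gr_\be(M)$ is a flat fiber. By Lemmas \ref{disjoint} and \ref{exist} and Theorem B\,a), it has $t(Q)$ components.
\end{proof}

\begin{example}
For the most degenerate flat fiber of \cite{CFFFR1}, the composite $f_{j-1}\cdots f_i$ has rank $n-j+i$. This says that $\delta=1$ on the indecomposable supported on $[i,j-1]$, for all $1\le i<j\le n$. By Proposition \ref{irr}, the non-projective summands of the general point of a component then have multiplicity one and admit no non-zero maps between them. This is the non-crossing condition on arc diagrams used there to list the $C_n$ components.
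\end{example}

\begin{thebibliography}{CFFFR2}

\bibitem[ASS]{ASS} I. Assem, D. Simson, A. Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol. 1}, Cambridge University Press, 2006.

\bibitem[Bu]{Bu} N. Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, arXiv:1809.05180.

\bibitem[CEFR]{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen, M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021).

\bibitem[CFFFR1]{CFFFR1} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier, M. Reineke, \emph{Linear degenerations of flag varieties}, Math. Z. 287 (2017), 615--654; arXiv:1603.08395.

\bibitem[CFFFR2]{CFFFR2} G. Cerulli Irelli, X. Fang, E. Feigin, G. Fourier, M. Reineke, \emph{Linear degenerations of flag varieties: partial flags, defining equations, and group actions}, Math. Z. 296 (2020), 453--477.

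\bibitem[CFR1]{CFR1} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Quiver Grassmannians and degenerate flag varieties}, Algebra Number Theory 6 (2012), 165--194.

\bibitem[CFR2]{CFR2} G. Cerulli Irelli, E. Feigin, M. Reineke, \emph{Extremality of principal quiver Grassmannians}, arXiv:2607.20336.

\bibitem[dFD]{dFD} T. de Fernex, R. Docampo, \emph{Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16 (2014), 165--199.

\bibitem[FF]{FF} S. Fedotov, E. Feigin, \emph{PrIncipal quiver Grassmannians: conjectures}, arXiv:2512.09731.

\bibitem[Hu]{Hu} A. Hubery, \emph{Irreducible components of quiver Grassmannians}, arXiv:1303.4585.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KK]{KK} J. Koll\'ar, S. Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. 23 (2010), 791--813.

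\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mu1]{Mu1} M. Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. 145 (2001), 397--424.

\bibitem[Mu2]{Mu2} M. Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002), 599--615.

\bibitem[ONFR]{ONFR} M. A. A. Obaid, S. K. Nauman, W. M. Fakieh, C. M. Ringel, \emph{The number of support-tilting modules for a Dynkin algebra}, J. Integer Seq. 18 (2015), Article 15.10.6.

\end{thebibliography}

\end{document}
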